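\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Oe}{\Omega_\ve}
\newcommand{\bel}[1]{\boldsymbol{#1}}
\newcommand{\BMO}{\mathrm{BMO}}

\newtheorem{thmc}{Theorem}
\renewcommand{\thethmc}{\arabic{thmc}c}
\newtheorem{thmd}{Theorem}
\renewcommand{\thethmd}{\arabic{thmd}d}
\newtheorem{lemc}{Lemma}
\renewcommand{\thelemc}{\arabic{lemc}c}
\newtheorem{lemd}{Lemma}
\renewcommand{\thelemd}{\arabic{lemd}d}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp integral-form John--Nirenberg inequality]
{A short proof of the sharp integral-form John--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slavin and Vasyunin found the sharp constants in the integral John--Nirenberg inequality
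for the $L^2$-based $\BMO$ and dyadic $\BMO$ on an interval, together with the
corresponding upper and lower Bellman functions. We give a short, self-contained proof of all
these results. In the continuous case, the rising sun lemma and Taylor's formula replace the
splitting lemma and the induction on scales. In the dyadic case, three derivatives replace the
constrained extremal problem. Each argument yields the upper and the lower function at once.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
The subject of this note is the exponential integrability of functions of bounded mean
oscillation, discovered by John and Nirenberg~\cite{jn}. For a real-valued
$\varphi\in L^2(I)$ and a subinterval $J$ of the interval $I$, put
\[
\av{\varphi}J=\frac1{|J|}\int_J\varphi,\qquad
\Delta_J\varphi=\av{\varphi^2}J-\av{\varphi}J^2 .
\]
We write $\varphi\in\BMO_\ve(I)$ if $\Delta_J\varphi\le\ve^2$ for all $J$, and
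$\varphi\in\BMO^d_\ve(I)$ if this holds for all dyadic subintervals $J$ of $I$.

\begin{theorem*}[John, Nirenberg]
For all $\ve$ below some threshold $\ve_0>0$, an estimate
\[
\av{e^\varphi}I\le C(\ve)\,e^{\av{\varphi}I}
\]
holds on $\BMO_\ve(I)$ with a finite constant $C(\ve)$.
\end{theorem*}

Slavin and Vasyunin~\cite{sv} determined the best $\ve_0$ and $C(\ve)$ for both classes. They
did so by computing the largest and the smallest value of $\av{e^\varphi}I$ when
$\av\varphi I$ and $\av{\varphi^2}I$ are prescribed. Our aim is to obtain the same results by
simpler means.

The continuous case in \cite{sv} (see also the lectures~\cite{lect}) rests on a locally concave
function on a non-convex planar domain. One enlarges the domain, splits intervals by a
geometric lemma, runs an induction on scales, and then passes to the limit in the scale, in a
truncation of $\varphi$, and in the enlargement. This method has since grown into a general
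theory~\cite{iosvz,sz,dsz}, in which splitting and induction remain. We use none of these
steps. Instead, we note that Riesz's rising sun lemma immediately gives
\begin{equation}\label{intro}
\av{(\varphi-t)_+^2}I\le2\ve\,\av{(\varphi-t)_+}I\qquad\text{for }t\ge\av\varphi I-\ve,
\end{equation}
where $y_+=\max\{y,0\}$. This is a linear differential inequality in $t$, and solving it gives
both Bellman functions.

The rising sun lemma~\cite{riesz} is a familiar source of sharp constants. It was applied to the
$L^1$-based $\BMO$ by Klemes~\cite{klemes}, Korenovskii~\cite{kor}, and Lerner~\cite{lerner},
and to $\mathrm{BLO}$ by Zhang~\cite{zhang}. The idea of proving a stopping-time inequality at
each level and then integrating over the levels is classical as well; see
Gehring~\cite{gehring}. We are not aware of an earlier derivation of the results
of~\cite{sv} along these lines.

For the dyadic case, the shortest proof known to us is the later one by Slavin and
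Vasyunin~\cite{trees}, which treats the upper function on general trees. There, a geometric
lemma reduces the inductive step to three conditions that are then checked one by one, and an
implicit parameter is located by separate estimates. We keep the dyadic induction, but read off
the inductive step and the existence of the parameter, for both the upper and the lower
function, from the three identities \eqref{d1}--\eqref{d3}. A special case of~\eqref{d3}
appears in \cite[Section~3]{trees}, as does the approximation by step functions that we use.
The formulas to be proved and all the extremal functions come from~\cite{sv}. No result of
these papers is assumed.

\section{The Bellman setup}\label{setup}
By rescaling we take $I=[0,1]$, and we omit the subscript in averages over $I$. For $\ve=0$
both classes consist of constants and there is nothing to prove, so let $\ve>0$. For $x$ in
$\Oe=\{x\in\mathbb R^2\colon x_1^2\le x_2\le x_1^2+\ve^2\}$, let $\bel B^+_\ve(x)$ and
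$\bel B^-_\ve(x)$ be the supremum and the infimum of the set
\[
\bigl\{\ave{e^\varphi}\colon\ \varphi\in\BMO_\ve(I),\ \ave\varphi=x_1,\
\ave{\varphi^2}=x_2\bigr\}.
\]
Define $\bel B^{d\pm}_\ve$ in the same way from $\BMO^d_\ve(I)$. When $x_2=x_1^2$, only the
constant $x_1$ competes, and all four functions equal $e^{x_1}$.

Throughout, $\la=1$ for the upper functions and $\la=-1$ for the lower ones. Let
\begin{equation}\label{Phi}
\Phi(r)=(1-\la r)e^{\la r},\qquad\text{so that}\qquad\Phi'(r)=-re^{\la r}.
\end{equation}
For either sign, $\Phi$ is strictly decreasing on $[0,\infty)$. For $\delta\ge\ve$ with
$\la\delta<1$, put
\[
B^\pm_\delta(x)=e^{x_1}\frac{\Phi(r)}{\Phi(\delta)}
=\frac{1\mp r}{1\mp\delta}\,e^{x_1\pm(r-\delta)},\qquad r=\sqrt{\delta^2+x_1^2-x_2}.
\]
Write $\varphi=\la u$ and $r_J=\sqrt{\delta^2-\Delta_Ju}$. To identify one of the Bellman
functions with $B_\delta^\pm$, we have to prove that
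\begin{equation}\label{goal}
\la\ave{e^{\la u}}\le\la e^{\la\ave u}\,\frac{\Phi(r_I)}{\Phi(\delta)}
\end{equation}
for all $u$ in the relevant class, and to exhibit cases of equality. Adding a constant to $u$
does not affect \eqref{goal}, so one case of equality for each value of
$\Delta_Iu\in(0,\ve^2]$ is enough.

One choice of the additive constant is especially convenient. Call $u$
\emph{$\delta$-normalized} if $\ave u=\delta-r_I$ or, equivalently, if
\begin{equation}\label{norm}
\ave u\le\delta\qquad\text{and}\qquad\ave{u^2}=2\delta\ave u.
\end{equation}
For such $u$ the right-hand side of \eqref{goal} is $\la(1-\la r_I)/(1-\la\delta)$, and
\eqref{goal} becomes
\begin{equation}\label{lin}
\la\ave{e^{\la u}}\le\la+\frac{\ave u}{1-\la\delta}.
\end{equation}

\section{Main results}
The four theorems below are those of~\cite{sv}. We keep their labels, in which ``c'' stands for
continuous and ``d'' for dyadic.

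\begin{thmc}\label{t1c}
If $\ve<1$, then every $\varphi\in\BMO_\ve(I)$ satisfies
\[
\ave{e^\varphi}\le\frac{e^{-\ve}}{1-\ve}\,e^{\ave\varphi}.
\]
The constant is the best possible, and no finite constant works for $\ve\ge1$.
\end{thmc}

\begin{thmd}\label{t1d}
If $\ve<\sqrt2\log2$, then every $\varphi\in\BMO^d_\ve(I)$ satisfies
\[
\ave{e^\varphi}\le\frac{e^{-\ve/\sqrt2}}{2-e^{\ve/\sqrt2}}\,e^{\ave\varphi}.
\]
The constant is the best possible, and no finite constant works for $\ve\ge\sqrt2\log2$.
\end{thmd}

\begin{thmc}\label{t2c}
We have $\bel B^+_\ve=B^+_\ve$ for $\ve<1$, and $\bel B^-_\ve=B^-_\ve$ for all $\ve$. If
$\ve\ge1$, then $\bel B^+_\ve(x)=+\infty$ whenever $x_2>x_1^2$.
\end{thmc}

\begin{thmd}\label{t2d}
Let $a=\ve/\sqrt2$ and $\kappa=e^{\la a}(2-e^{\la a})$. Suppose that $e^{\la a}<2$, that is,
either $\la=1$ and $\ve<\sqrt2\log2$, or $\la=-1$. Then the equation
\begin{equation}\label{root}
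\Phi(\delta)=\kappa\,\Phi(\rho),\qquad\rho=\sqrt{\delta^2-\ve^2},
\end{equation}
has exactly one solution $\delta=\delta^\pm(\ve)$ in $[\ve,\infty)$, and
$\bel B^{d\pm}_\ve=B^\pm_{\delta^\pm(\ve)}$ on $\Oe$. If $\ve\ge\sqrt2\log2$, then
$\bel B^{d+}_\ve(x)=+\infty$ whenever $x_2>x_1^2$.
\end{thmd}

The first two theorems are contained in the last two. Since $\Phi$ decreases, the maximum of
$e^{-x_1}B^+_\delta(x)$ over $\Oe$ is $\Phi(\sqrt{\delta^2-\ve^2})/\Phi(\delta)$. This equals
$e^{-\ve}/(1-\ve)$ for $\delta=\ve$ and $1/\kappa$ for $\delta=\delta^+(\ve)$.

\section{The continuous case}
Here $\delta=\ve$. By Section~\ref{setup}, Theorem~\ref{t2c} follows from Lemmas~\ref{l1c}
and~\ref{l2c}.

\begin{lemc}\label{l1c}
Each value of $\Delta_Iu$ in $(0,\ve^2]$ is taken by some $u\in\BMO_\ve(I)$ that gives equality
in \eqref{goal} if $\la\ve<1$, and has $\ave{e^{\la u}}=\infty$ otherwise.
\end{lemc}

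\begin{proof}
For $0<\alpha\le1$, let $u(s)=\ve\,(\log(\alpha/s))_+$. Integration gives
\[
\Delta_{[c,d]}\log=1-\frac{cd\,\log^2(d/c)}{(d-c)^2}\le1,
\]
with the value $1$ when $c=0$. Taking the positive part does not increase $\Delta_J$, because
$\Delta_Jv=\frac1{2|J|^2}\int_J\int_J(v(s)-v(t))^2\,ds\,dt$. Hence $u\in\BMO_\ve(I)$.

We have $\ave u=\alpha\ve$ and $\ave{u^2}=2\alpha\ve^2$. Thus $u$ is $\ve$-normalized, and
$\Delta_Iu=\alpha(2-\alpha)\ve^2$ runs over $(0,\ve^2]$. Finally,
$\ave{e^{\la u}}=1-\alpha+\alpha\int_0^1s^{-\la\ve}\,ds$. This is infinite if $\la\ve\ge1$;
otherwise it equals $1+\la\alpha\ve/(1-\la\ve)$, which is equality in~\eqref{lin}.
\end{proof}

\begin{lemc}\label{l2c}
If $\la\ve<1$, then \eqref{goal} holds for every $u\in\BMO_\ve(I)$.
\end{lemc}

The only property of $\BMO$ that we need is \eqref{intro}. We state it now and prove it
afterwards.

\begin{lemc}\label{l3c}
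If $u\in\BMO_\ve(I)$ and $\ave u\le\ve$, then $\ave{u_+^2}\le2\ve\ave{u_+}$.
\end{lemc}

\begin{proof}[Proof of Lemma~\ref{l2c}]
We may assume that $u$ is $\ve$-normalized. The function $F(t)=\frac12\ave{(u-t)_+^2}$ has
derivative $-\ave{(u-t)_+}$. For $t\ge0$, Lemma~\ref{l3c} applied to $u-t$ says that
$F(t)\le-\ve F'(t)$. Together with \eqref{norm}, this gives
\[
F(t)\le F(0)\,e^{-t/\ve}\le\ve\ave u\,e^{-t/\ve},\qquad t\ge0.
\]
The third derivative of $\la e^{\la y}$ is $e^{\la y}>0$, so Taylor's formula shows that
\[
\la e^{\la y}\le\la+y+\frac\la2\,y^2+\frac12\int_0^\infty e^{\la t}(y-t)_+^2\,dt,
\qquad y\in\mathbb R.
\]
Indeed, this is an equality for $y\ge0$, while for $y<0$ the Taylor remainder is negative and
the integral vanishes. Put $y=u(s)$ and average over $I$. By Tonelli's theorem,
\begin{align*}
\la\ave{e^{\la u}}&\le\la+\ave u+\la\ve\ave u+\int_0^\infty e^{\la t}F(t)\,dt\\
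&\le\la+\ave u\Bigl(1+\la\ve+\frac{\ve^2}{1-\la\ve}\Bigr)=\la+\frac{\ave u}{1-\la\ve},
\end{align*}
which is \eqref{lin}.
\end{proof}

It remains to derive Lemma~\ref{l3c} from the rising sun lemma, whose proof we also include.

\begin{lemc}[F.~Riesz]\label{l4c}
If $u\in L^1(I)$ and $\ave u\le c$, then there is an at most countable family of disjoint
intervals $J\subset I$ with $\av uJ=c$, outside of which $u\le c$ almost everywhere.
\end{lemc}

\begin{proof}[Proof of Lemma~\ref{l3c}]
Apply Lemma~\ref{l4c} with $c=\ve$, and let $g(y)=y_+^2-2\ve y_+$. Since $g(y)\le0$ for
$y\le\ve$, we have $g(u)\le0$ almost everywhere outside the intervals $J$. Since
$g(y)\le(y-\ve)^2-\ve^2$ for all $y$, on each of them $\av{g(u)}J\le\Delta_Ju-\ve^2\le0$.
Therefore $\ave{g(u)}\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l4c}]
Let
\[
G(s)=\int_0^s(u-c),\qquad m(s)=\min_{[0,s]}G,\qquad M(s)=\max\{m(s),G(1)\}.
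\]
The function $M$ is continuous and non-increasing, and it agrees with $G$ at $0$ and $1$. It is
locally constant on the open set $\{G\ne M\}$: at a point $s$ of this set, either $m(s)<G(s)$
and $m$ is constant nearby, or $m(s)<G(1)$ and $M=G(1)$ nearby. So $G$ takes equal values at
the two ends of each component $J$ of this set, which means that $\av uJ=c$. The restriction
of $G$ to $\{G=M\}$ is non-increasing, so $u-c=G'\le0$ almost everywhere there.
\end{proof}

\subsection{How to find the tail inequality}
For the logarithm of Lemma~\ref{l1c} and $t\ge0$, the set $\{u>t\}$ is an interval on which
$u$ has mean $t+\ve$ and variance exactly $\ve^2$. An argument that is to lose nothing on this
function should therefore estimate the tail above $t$ by stopping at the level $t+\ve$. That
choice leads to \eqref{intro}.

\section{The dyadic case}
Let $a$, $\kappa$, $\rho$ be as in Theorem~\ref{t2d}. When $e^{\la a}<2$, the letter $\delta$
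in Lemmas~\ref{l1d}--\ref{l3d} denotes \emph{any} solution of \eqref{root} in $[\ve,\infty)$;
existence and uniqueness are settled last, in Lemma~\ref{l4d}. Every solution satisfies
$\la\delta<1$. Indeed, $\kappa=1-(e^{\la a}-1)^2\in(0,1)$ and
$\kappa\Phi(\rho)=\Phi(\delta)<\Phi(\rho)$, so $\Phi(\rho)$ and $\Phi(\delta)$ are positive.

\begin{lemd}\label{l1d}
Each value of $\Delta_Iu$ in $(0,\ve^2]$ is taken by some $u\in\BMO^d_\ve(I)$ that gives
equality in \eqref{goal} if $e^{\la a}<2$, and has $\ave{e^{\la u}}=\infty$ otherwise.
\end{lemd}

\begin{proof}
Let $I_k=(2^{-k},2^{1-k})$ for $k\ge1$. An open dyadic interval either lies in some $I_k$ or
has the form $(0,2^{-n})$. Put $\psi=(k-2)a$ on $I_k$. Summing the series, we find that
$\ave\psi=0$ and $\ave{\psi^2}=2a^2=\ve^2$, and that $\ave{e^{\la\psi}}$ is $1/\kappa$ if
$e^{\la a}<2$ and infinite otherwise. On $(0,2^{-n})$ the function $\psi$ is a rescaled copy
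of $\psi+na$, so $\psi\in\BMO_\ve^d(I)$.

Take $0<h\le\ve$ and $0<\alpha\le1$, and write $\alpha=\sum_{k\in A}2^{-k}$ with
$A\subset\{1,2,\dots\}$. Let $u$ be a rescaled copy of $h+\psi$ on each $I_k$ with $k\in A$,
and zero elsewhere. If the copies fill a fraction $\beta$ of $J=(0,2^{-n})$, then
\[
\Delta_Ju=\beta\ve^2+\beta(1-\beta)h^2\le\beta(2-\beta)\ve^2\le\ve^2.
\]
Thus $u\in\BMO^d_\ve(I)$. For $J=I$ we have $\beta=\alpha$, so $\Delta_Iu$ runs over
$(0,\ve^2]$ as $\alpha$ varies. If $e^{\la a}\ge2$, then $\ave{e^{\la u}}=\infty$.

Otherwise choose $h=\delta-\rho$. From $h(\delta+\rho)=\ve^2$ we get $h\le\ve$ and
$h^2+\ve^2=2\delta h$. Hence $\ave u=\alpha h$ and $\ave{u^2}=2\delta\alpha h$, so $u$ is
$\delta$-normalized. By \eqref{root}, $e^{\la h}/\kappa=(1-\la\rho)/(1-\la\delta)$. Therefore
\[
\ave{e^{\la u}}=1-\alpha+\alpha\,\frac{1-\la\rho}{1-\la\delta}
=1+\frac{\la\alpha h}{1-\la\delta},
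\]
which is equality in \eqref{lin}.
\end{proof}

\begin{lemd}\label{l2d}
If $e^{\la a}<2$, then \eqref{goal} holds for every $u\in\BMO^d_\ve(I)$.
\end{lemd}

Again we first state the key step. A \emph{split} is a quadruple $(r,p,q,\theta)$ of
nonnegative numbers such that
\begin{equation}\label{split}
p^2+q^2=2r^2+2\theta^2.
\end{equation}
With each split we associate the number
\[
D=\la\bigl[2\Phi(r)-e^{\la\theta}\Phi(p)-e^{-\la\theta}\Phi(q)\bigr].
\]
For every $\delta\ge\ve$ the quadruple $(\rho,\rho,\delta,a)$ is a split, and
\begin{equation}\label{corner}
D(\rho,\rho,\delta,a)=\la e^{-\la a}\bigl[\kappa\Phi(\rho)-\Phi(\delta)\bigr].
\end{equation}
So equation \eqref{root} says precisely that $D$ vanishes on this split.

\begin{lemd}\label{l3d}
If $\delta$ solves \eqref{root}, then $D\ge0$ for all splits with $r,p,q\in[\rho,\delta]$.
\end{lemd}

\begin{proof}[Proof of Lemma~\ref{l2d}]
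For a dyadic interval $J$, let $W_J=\la e^{\la\av uJ}\Phi(r_J)/\Phi(\delta)$. Label its halves
$J_\pm$ so that $\av u{J_\pm}=\av uJ\pm\theta$ with $\theta\ge0$. Since
$\Delta_Ju=\frac12(\Delta_{J_+}u+\Delta_{J_-}u)+\theta^2$, the quadruple
$(r_J,r_{J_+},r_{J_-},\theta)$ is a split, and its first three entries lie in $[\rho,\delta]$.
By Lemma~\ref{l3d},
\[
2W_J-W_{J_+}-W_{J_-}=e^{\la\av uJ}D/\Phi(\delta)\ge0.
\]
If $u$ is constant on each interval $J$ of the $n$th generation, then $W_J=\la e^{\la u}$
there, and iteration gives $W_I\ge\la\ave{e^{\la u}}$. This is \eqref{goal}.

In general, let $u_n$ equal $\av uJ$ on each such $J$. Averaging does not increase the
variance on any dyadic interval, so \eqref{goal} holds for $u_n$. Now $u_n\to u$ in $L^2$ and
almost everywhere, and $\ave{e^{\la u_n}}\to\ave{e^{\la u}}$ by Jensen's inequality and
Fatou's lemma. Hence \eqref{goal} holds for $u$.
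\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3d}]
Freeze two of the four variables and let the other two move subject to \eqref{split}. Using
\eqref{Phi} and the identity
$e^{\la t}\bigl(\Phi(y)-\la te^{\la y}\bigr)=\Phi(y+t)$, we obtain
\begin{align}
&p,\theta\text{ fixed},\ \ q\,dq=2r\,dr:&
\frac{dD}{dr}&=2\la r\bigl[e^{\la(q-\theta)}-e^{\la r}\bigr],\label{d1}\\
&r,q\text{ fixed},\ \ p\,dp=2\theta\,d\theta:&
\frac{dD}{d\theta}&=e^{-\la\theta}\bigl[\Phi(q)-\Phi(p+2\theta)\bigr],\label{d2}\\
&r,p\text{ fixed},\ \ q\,dq=2\theta\,d\theta:&
\frac{d(e^{-\la\theta}D)}{d\theta}&=2e^{-\la\theta}\bigl[\Phi(q-\theta)-\Phi(r)\bigr].
\label{d3}
\end{align}
The signs will be read off from two rearrangements of \eqref{split}:
\begin{align}
q^2-(r+\theta)^2&=(r-\theta-p)(r-\theta+p),\label{s1}\\
q^2-(2r+p)^2&=2\bigl[\theta^2-(r+p)^2\bigr].\label{s2}
\end{align}
For $r>0$ and either value of $\la$, the derivative \eqref{d1} has the sign of $q-r-\theta$,
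which is the sign of \eqref{s1}. Call a split \emph{short} if $\theta\le r+p$ and \emph{long}
otherwise.

\smallskip
\emph{Every short split has $D\ge0$.} Fix $p,\theta$ and move $r$ to $\theta+p$, so that $q$
moves monotonically to $p+2\theta$. Along the way the last factor in \eqref{s1} is nonnegative,
so $dD/dr\le0$ if $r<\theta+p$ and $dD/dr\ge0$ if $r>\theta+p$. Thus $D$ does not increase. At
the end $p+\theta=q-\theta=r$, and so $D=e^{\la r}(p+q-2r)=0$.

\smallskip
\emph{Long splits.} By \eqref{s2}, the long splits correspond exactly to the nonnegative triples
$(r,p,q)$ with $q>2r+p$. By \eqref{s1} and \eqref{split}, they satisfy $r+\theta<q<2\theta$.
Consequently, on long splits \eqref{d1} and \eqref{d2} are nonnegative and \eqref{d3} is
negative.

Suppose that $D<0$ for some long split with $r,p,q\in[\rho,\delta]$, and make three moves.
\begin{enumerate}
\item Fix $p,\theta$ and lower $r$ to $\rho$. The inequality $\theta>r+p$ persists, and $q$
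decreases, so still $q\le\delta$. By \eqref{d1}, $D$ stays negative.
\item Fix $r,q$ and lower $p$ to $\rho$. The inequality $q>2r+p$ persists, and $\theta$
decreases. By \eqref{d2}, $D$ stays negative.
\item Fix $r,p$ and raise $q$ to $\delta$. The inequality $q>2r+p$ persists, and $\theta$
increases. By \eqref{d3}, $D$ stays negative.
\end{enumerate}
We have arrived at the split $(\rho,\rho,\delta,a)$, where $D=0$. This is a contradiction.
\end{proof}

The next lemma completes the proof of Theorem~\ref{t2d}.

\begin{lemd}\label{l4d}
If $e^{\la a}<2$, then \eqref{root} has exactly one solution $\delta\ge\ve$.
\end{lemd}

\begin{proof}
Neither \eqref{d3} nor the statement about short splits relied on \eqref{root}. Regard
\eqref{corner} as a continuous function of $\rho\ge0$, with $\delta=\sqrt{\rho^2+\ve^2}$. It is
nonnegative at $\rho=a/2$, where the split is short. It is negative at $\rho=0$, because along
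the splits $(0,0,\sqrt2\,\theta,\theta)$ the quantity $e^{-\la\theta}D$ starts from $0$ and
strictly decreases by \eqref{d3}. So a solution exists.

By Lemmas~\ref{l1d} and~\ref{l2d}, every solution satisfies
$B_\delta^\pm=\bel B^{d\pm}_\ve$ on $\Oe$. This determines $\delta$, since the one-sided
derivative $\partial B^\pm_\delta/\partial x_2$ at the origin is $1/(2-2\la\delta)$.
\end{proof}

\subsection{How to find the worst split}
The function $\psi$ of Lemma~\ref{l1d} has variance $\ve^2$ on $(0,2^{-n})$ and on one of its
halves, and it is constant on the other half. It therefore performs the single split
$(\rho,\rho,\delta,a)$ at every scale. If $\psi$ is to be extremal, $D$ has to vanish there,
which explains \eqref{root}. The three moves bring $r$, $p$, and $q$ to these values, one at a
time.

\section{Conclusion}
The continuous results of \cite{sv} have been reduced to the tail inequality \eqref{intro}, and
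the dyadic ones to the signs of three derivatives. We close with two questions about the reach
of the first argument.

\medskip
1. Does it depend on the exponential?

\medskip
It uses only the sign of the third derivative. Let $f\in C^3(\mathbb R)$ with $f'''\ge0$, and
let $u\in\BMO_\ve(I)$ be $\ve$-normalized. If the integral below converges, the proof of
Lemma~\ref{l2c} gives
\[
\ave{f(u)}\le f(0)+\ave u\Bigl(f'(0)+\ve f''(0)+\ve\int_0^\infty f'''(t)e^{-t/\ve}\,dt\Bigr),
\]
with equality for the logarithms of Lemma~\ref{l1c}. The Bellman functions for such $f$ were
computed by a different method in \cite[Section~3.4]{iosvz}.

\medskip
2. Can the dyadic induction be removed as well?

\medskip
The function $\psi$ satisfies $2\ave{(\psi-t)_+^2}=\ave{(\psi-t+a)_+^2}$ for $t\ge-a$, which
suggests that a difference inequality might take the place of \eqref{intro}. A dyadic stopping
time overshoots its level, however, and we do not have a proof of Theorem~\ref{t2d} of this
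kind.

\end{document}
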